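\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title{Smooth Mirrors for All Free Quotients of Calabi-Yau Threefolds in $(\P^1)^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

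\begin{abstract}
\noindent Let $Y$ be a smooth anticanonical divisor of $X=(\P^1)^4$ and let $G\leq\Aut(X)$ be a finite group acting freely on $Y$. When $G$ has the maximal order $16$, Bini and Favale proved that the mirror of $Z=Y/G$ is not the analogous free quotient of the Batyrev mirror of $Y$, and they obtained a singular substitute. We construct a smooth projective mirror $\check Z$ for every pair $(Y,G)$. In the maximal cases its Hodge numbers are $(5,1)$. The integral polarized variation of Hodge structure of $\check Z$ is the one defined by the quantum cohomology and the K-theory of $Z$. The same holds with $Z$ and $\check Z$ exchanged, except possibly for $G\simeq M_{16}$, where we prove this converse over $\Q$ and with a torsion $B$-field.
\end{abstract}

\section{Introduction}

\noindent By a Calabi-Yau threefold we mean a smooth complex projective threefold with trivial canonical bundle and $h^{1,0}=0$. Let $X=(\P^1)^4$. Following \cite{BFNP}, an \emph{admissible pair} $(Y,G)$ consists of a smooth $Y\in|-K_X|$ and a finite group $G\leq\Aut(X)$ that acts freely on $Y$. The quotient $Z=Y/G$ is a Calabi-Yau threefold. The order of $G$ divides $16$, and the pair is \emph{maximal} if it equals $16$. In that case $(h^{1,1},h^{2,1})(Z)=(1,5)$.
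\vspace{2mm}

\noindent Does $Z$ have a mirror? Bini and Favale \cite{BF} looked for one among the quotients of the Batyrev mirror of $Y$ by automorphisms of its ambient toric variety. They found the right Hodge numbers for $G=\Z_2,\Z_4,\Z_8$. For maximal pairs they showed that no free quotient works. They obtained instead an orbifold with Hodge numbers $(5,1)$, singular along curves, whose crepant resolution has Hodge numbers $(8,4)$. We know of no later construction of these mirrors. The lack of a general method for quotients is noted in \cite{CCM}.
\vspace{2mm}

\noindent Our main result, Theorem \ref{THM:MAIN}, gives a smooth mirror $\check Z$ for every admissible pair. Hodge numbers alone would be a weak test, since unrelated threefolds with Hodge numbers $(5,1)$ exist (see \cite{COES}). We therefore prove that the periods of $\check Z$ over the whole of $H_3(\check Z,\Z)$ are the functions given by the genus zero Gromov-Witten invariants, the Gamma class and the whole topological K-group of $Z$. We also prove the same statement with $Z$ and $\check Z$ exchanged, for all the groups listed in \cite{BFNP} and considered in \cite{BF}. One further group, $M_{16}$, is missing from that list but occurs in Braun's \cite{Br1}. For this group our converse is weaker: it is rational and involves a torsion $B$-field. We make no claim on torsion in cohomology or on derived categories.
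\vspace{2mm}

\noindent The idea is to write $G=G_0\rtimes K$, where $G_0$ acts on an algebraic torus by translations and $K$ by group automorphisms. On the mirror side we take a \emph{cover} with group dual to $G_0$, and we divide only by $K$. For instance, for $G=\Z_8\times\Z_2$ or $Q_8\times\Z_2$, the mirror is a free quotient by $\Z_8$ or $Q_8$ of a compactification of
$$a\sum_{i=1}^4\Big(x_i+\frac1{x_i}\Big)=1,\qquad w^2=x_1x_2x_3x_4 .$$
For $\Z_4\times\Z_4$ and $\Z_4\rtimes\Z_4$ we regard $X$ as a product of two quadrics, and the mirror comes from a complete intersection of codimension three. Section \ref{SEC:DATA} fixes the notation, and Sections \ref{SEC:GROUPS} and \ref{SEC:DUAL} contain the construction. Section \ref{SEC:PERIODS} proves an integral mirror theorem for free quotients, which is applied in Section \ref{SEC:MAIN}.
\vspace{2mm}

\noindent Several ingredients come from earlier work. Equivariant Batyrev duality for Hodge numbers is due to Stapledon \cite{St}, and Braun \cite{Br2} used a group acting freely on the boundary of a reflexive polytope. The double cover above is the mirror of example no.~14 of Batyrev and Kreuzer \cite{BK}. Our complete intersection is obtained by transposing exponents, in the spirit of \cite{BH}, and it is birational to a threefold with hyperconifold points \cite{Da}. The Gamma integral structure is that of Iritani \cite{Ir}, who also credits Hosono, Borisov-Horja and Katzarkov-Kontsevich-Pantev. For Batyrev pairs he found integral cycles for the ambient K-classes and for the point class; see also \cite{AGIS,AFW,Ya}. We need all curve classes on the quotient as well, and our argument for them is inspired by the tropical $1$-cycles of Ruddat and Siebert \cite{RS}. The input from Gromov-Witten theory is Wang's mirror theorem \cite{Wa}. For torsion $B$-fields see \cite{AM}.

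\section{Integral Mirrors and Toric Data}
\label{SEC:DATA}

\noindent Let $M$ be a Calabi-Yau threefold. Let $\Lambda(M)\subset H^{ev}(M,\Q)$ be generated by the classes $e^L$, $L\in H^2(M,\Z)$, and by the integral classes of degrees $4$ and $6$. This is the image of topological K-theory under the Chern character. The Euler form $\chi(E,E')=\int E^\vee E'\,\mathrm{td}_M$ is triangular for the filtration by degree, hence unimodular on $\Lambda(M)$ by Poincar\'e duality. For $t\in H^2(M,\C)$ put
$$\mathcal J_M(t)=e^t\Big(1+\sum_{d\ne0}e^{-t\cdot d}\,\mathrm{ev}_*\frac{[\overline{M}_{0,1}(M,d)]^{vir}}{1+\psi}\Big),\qquad
\mathcal Z_E(t)=\int_M\mathcal J_M(t)\,\widehat\Gamma_M\,(2\pi i)^{\deg/2}E .$$
Here $\widehat\Gamma_M=\prod\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $M$. Stable maps of genus zero lift along an \'etale cover $\pi:M'\to M$, so
\begin{equation}\label{EQ:ETALE}
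\pi^*\mathcal J_M(t)=\mathcal J_{M'}(\pi^*t).
\end{equation}
A \emph{tube} is a set $\{t:\re t\in t_0+\mathcal C\}$, with $\mathcal C$ a non-empty open convex cone.

\begin{defn}
An \emph{integral mirror} of $M$ is a family of Calabi-Yau threefolds $M^\vee_t$ with holomorphic $3$-forms $\Omega_t$, over the quotient by $2\pi iH^2(M,\Z)$ of a tube lying over the ample cone of $M$, such that:
\begin{itemize}
\item $h^{p,q}(M^\vee_t)=h^{3-p,q}(M)$;
\item there is a flat isomorphism $\mu:\Lambda(M)\to H_3(M^\vee_t,\Z)/\mathrm{tors}$ that takes $\chi$ to the intersection form, up to an overall sign, and satisfies $\int_{\mu(E)}\Omega_t=\mathcal Z_E(t)$.
\end{itemize}
\end{defn}

\noindent The derivatives of $\mathcal J_M$ generate the Hodge filtration of quantum cohomology. So this is an isomorphism of integral polarized variations of Hodge structure, as in \cite{Ir}.
\vspace{2mm}

\noindent A \emph{datum} $\D$ consists of a lattice $N$ of rank $3+c$, vectors $b_1,\dots,b_n\in N$ that positively span $N_\R$, a partition $I_1,\dots,I_c$ of $\{1,\dots,n\}$, and $\theta\in\Q^n$ such that
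$$\nabla_\theta=\{\ell\in N^*_\R:\ell(b_i)\le\theta_i\ \text{for all } i\}$$
has interior points. We also fix a finite group $K$ with $H^2(K,\C^*)=0$ that acts on $N$, permutes the $b_i$ and the $I_j$, and fixes $\theta$. For a vector $d$ we write $d_{I_j}=\sum_{i\in I_j}d_i$.

Put $\sP=\Z^n/N^*$. Let $D_i\in\sP$ be the classes of the basis vectors, and let $L_j=D_{I_j}$. The group $\G=\Hom(\sP,\C^*)$ acts on $\C^n$. Let $J$ be the \emph{vanishing set} of a point of $\C^n$, that is, the set of its zero coordinates. The point is $\theta$-semistable if and only if some $\ell\in\nabla_\theta$ has $\ell(b_i)=\theta_i$ for all $i\in J$. Its stabilizer is trivial if and only if $(b_i)_{i\in J}$ is part of a basis of $N$.
\vspace{2mm}

\noindent An \emph{A-threefold} of $\D$ is a Calabi-Yau threefold $M=W^{ss}/\G$ with the following properties. The variety $W\subset\C^n$ is an irreducible $K$-invariant complete intersection of degrees $L_1,\dots,L_c$. Its semistable locus $W^{ss}$ is smooth, and $\G$ acts freely on it. The map $\sP\to H^2(M,\Z)$ is an isomorphism, and $K$ acts freely on $M$.

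For $a\in(\C^*)^n$ consider, on $T=\Hom(N,\C^*)$, the monomials $m_i=a_ix^{b_i}$ and the sums $f_j=m_{I_j}$. Put
$$U_a=\{f_1=\dots=f_c=1\},\qquad\Omega_a=\frac{d\log x}{df_1\wedge\dots\wedge df_c},$$
where $d\log x$ is formed with a basis of $N$. A \emph{B-family} of $\D$ is a $(T\rtimes K)$-equivariant algebraic family of Calabi-Yau compactifications $M^\vee_a\supset U_a$, over a Zariski open set of parameters, to which $\Omega_a$ extends holomorphically. We require that the general $K$-invariant $a$ lies in this open set, and that $K$ then acts freely on $M_a^\vee$. By the holomorphic Lefschetz formula, $K$ then preserves $\Omega_a$.
\vspace{2mm}

\noindent We need two combinatorial conditions. Call $J$ \emph{tight} if $(b_i)_{i\in J}$ is linearly independent and $J=\{i:\ell(b_i)=\theta_i\}$ for some $\ell\in\nabla_\theta$. Tightness passes to subsets and survives small changes of $\theta$. A \emph{room} is a tight set with exactly one element in each $I_j$. Let $J$ be a tight set with $c+1$ elements that meets each $I_j$. Let $\mathcal C_J$ be the cone of those $\ell$ such that, for all $j$ and all $i\in J\cap I_j$,
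$$\ell(b_i)\ge0,\qquad\ell(b_i)\geq\ell(b_k)\ \text{ for }k\in I_j,\qquad\ell(b_i)=0\ \text{ if }J\cap I_j=\{i\}.$$
If $\dim\mathcal C_J\ge2$, we call $J$ a \emph{door} between the two rooms that it contains. The datum is \emph{regular} if:
\begin{itemize}
\item[(R1)] in any real relation $\sum d_ib_i=0$ in which the sign of $d_i$ is constant on each $I_j$, all the $d_i$ have the same sign;
\item[(R2)] some $K$-invariant set of rooms is connected through doors and has union $\{1,\dots,n\}$.
\end{itemize}

\section{Choosing the Groups and the Lattices}
\label{SEC:GROUPS}

\noindent We describe groups $G=G_0\rtimes K$ with $G_0$ cyclic of order $r\in\{1,2,4\}$.

For $r=1,2$ use affine coordinates $x_1,\dots,x_4$ on $X$. Let $G_0$ be trivial or generated by $x\mapsto-x$. Let $K$ be a subgroup of one of the following groups of signed permutations of $\Z^4$, acting monomially on $X$: the group $\Z_8$ generated by $x\mapsto(x_2,x_3,x_4,1/x_1)$, or the group $Q_8$ acting by left multiplication on the quaternions with integer coordinates. The only involution in either group is $-\mathrm{Id}$.

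For $r=4$ write $X=Q\times Q\subset\P^3\times\P^3$, where $Q=\{y_0y_2=y_1^2+y_3^2\}$ and indices are taken modulo $4$. Put $G_0=\langle g\rangle$ and $K=\langle h_+\rangle$ or $\langle h_-\rangle$, where
$$g(y_j;y'_j)=(i^jy_j;\,i^jy'_j),\qquad h_\pm(y_j;y_j')=(y'_{\pm j};\,y_{2\pm j}).$$
Then $h_\pm$ has order $4$ and $h_\pm gh_\pm^{-1}=g^{\pm1}$. Note that $g$ exchanges the two rulings of each quadric. We obtain the following groups. The Hodge numbers are computed in \cite[\S3]{BFNP}.

\begin{center}
\begin{tabular}{c|c|c|c}
$r$&$K$&$G$&$(h^{1,1},h^{2,1})(Y/G)$\\\hline
1&$1,\ \Z_2,\ \Z_4$&$K$&$(4,68),\ (4,36),\ (2,18)$\\
1&$\Z_8,\ Q_8$&$K$&$(1,9)$\\\hline
2&$\Z_2,\ \Z_4$&$K\times\Z_2$&$(4,20),\ (2,10)$\\
2&$\Z_8,\ Q_8$&$K\times\Z_2$&$(1,5)$\\\hline
4&$\langle h_+\rangle,\ \langle h_-\rangle$&$\Z_4\times\Z_4,\ \Z_4\rtimes\Z_4$&$(1,5)$
\end{tabular}
\end{center}

\noindent Finally, let $h_*$ be $h_-$ followed by $y_3\mapsto-y_3$. Then $h_*^4=g^2$, and $\langle g,h_*\rangle$ is isomorphic to $M_{16}=\langle k,\iota\mid k^8=\iota^2=1,\ \iota k\iota=k^5\rangle$, with $k=h_*$ and $\iota=gh_*^2$.

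Let $F_0$ be the anticanonical section given by the Laurent polynomial $1$ if $r=1,2$, and by $y_1y_3y_1'y_3'$ if $r=4$.

\begin{lem}\label{LEM:GROUPS}
The group of an admissible pair is conjugate to a group in the table or to $\langle g,h_*\rangle$. For each $G$ in the table, the admissible $Y$ form a non-empty Zariski open subset of the linear system of sections on which $G$ acts as it does on $F_0$.
\end{lem}

\begin{proof}
Let $\Fix(G)$ be the set of points with non-trivial stabilizer. By \cite[\S\S2, 4]{BFNP}, a group with an anticanonical eigensection that does not vanish anywhere on $\Fix(G)$ has one of the eleven isomorphism types in the table, unless it is $M_{16}$. Moreover, each of these eleven types gives one conjugacy class, and this class occurs in an admissible pair. (The group $M_{16}$ is also discarded in \cite{BFNP}, but the expression used there for the fifth power of a generator is incorrect.)

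The involutions of our groups have finite fixed loci. For small $\delta\neq0$, the section
$$1+\delta\prod_i(x_i+1/x_i),\quad\text{respectively}\quad\big(y_1y_3+\delta(y_0^2+y_2^2)\big)\big(y'_1y'_3+\delta(y_0'^2+y_2'^2)\big),$$
transforms like $F_0$ and vanishes at none of these points. Any two eigensections without zeros on $\Fix(G)$ have the same character, since every automorphism of $X$ has a fixed point. This proves the claims about the table.

Suppose that $\langle k,\iota\rangle\simeq M_{16}$, that $k$ permutes the factors of $X$ cyclically, and that the involutions have finite fixed loci. This holds for $\langle g,h_*\rangle$ by inspection, and for an admissible $M_{16}$ by the results of \cite[\S2]{BFNP} on cyclic groups. We can conjugate $k$ to $x\mapsto(x_2,x_3,x_4,-x_1)$. The involution $\iota$ preserves each factor, where it commutes with $k^4$ and differs from it. So $\iota(x)=(c_i/x_i)_i$. The relation $k\iota k^{-1}=k^4\iota$ gives $c_{i+1}=-c_i$, and a rescaling gives $c_1=1$. Hence there is only one conjugacy class.
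\end{proof}

\noindent We now define data $\D_r$ and $\check\D_r$, on dual lattices $N_r$ and $\check N_r$. The group $K$ acts on both, and $H^2(K,\C^*)=0$ because $K$ is cyclic or $Q_8$.
\vspace{2mm}

\noindent\textbf{The cases $r=1,2$.} Here $c=1$, $N_1=\Z^4$ and $N_2=\Z^4+\Z\cdot\frac12(1,1,1,1)$. The vectors of $\D_r$ are the eight vertices of the $16$-cell, and $\theta=(1,\dots,1)$. The vectors of $\check\D_r$ are the points of $\check N_r$ on the $2$-skeleton of $[-1,1]^4$. These are the $16$ vertices, the $24$ centres of squares and, for $r=1$ only, the $32$ midpoints of edges. On them $\theta$ takes the values $1$, $1-3\delta$ and $1-\delta$ respectively, with $\delta>0$ small. The normal fan of $\nabla_\theta$ refines the face fan of the hypercube. It cuts each square into $8/r$ unimodular triangles around its centre.
\vspace{2mm}

\noindent\textbf{The case $r=4$.} Here $c=3$, and $\check N_4$ is the lattice of exponents of $g$-invariant Laurent monomials on $\P^3\times\P^3$:
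$$\check N_4=\Big\{(e;e')\in\Z^4\times\Z^4:\ \textstyle\sum e_j=\sum e'_j=0,\quad\omega:=\frac14\sum_{j=0}^3 j(e_j+e'_j)\in\Z\Big\}.$$
The vectors of $\D_4$ are the eight functionals $e_j,e'_j$. The partition is $\{e_0,e_2\}$, $\{e_0',e_2'\}$, $\{e_1,e_3,e'_1,e'_3\}$, and $\theta=(1,\dots,1)$.

To describe $\check\D_4$ use the coordinates $(e_0+e_2,\ e_0-e_2,\ e_1-e_3)$ in each factor, and let $\ell=(s,u,v;s',u',v')$ be the dual coordinates. The letters $\ep,\eta,\ep',\eta'$ denote signs. The $24$ vectors are those below, together with $A'_{\eta'}$ and $B'_{\ep'}$, which are defined by exchanging the factors.
$$\begin{array}{l|c|l}
\text{vector}&\theta&\text{inequality of }\nabla_\theta\\\hline
A_\eta=(-2,0,2\eta;0,0,0)&0&\eta v\le s\\
B_\ep=(2,2\ep,0;0,0,0)&20&s+\ep u\le10\\
P_{\ep\ep'}=(2,2\ep,0;2,2\ep',0)&36&s+\ep u+s'+\ep'u'\le18\\
R_{\eta\eta'}=(0,0,2\eta;0,0,2\eta')&28&\eta v+\eta'v'\le14\\
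C_{\ep\eta\ep'\eta'}=(1,\ep,\eta;1,\ep',\eta'),\ \ \ep\eta\ep'\eta'=-1&31&s+\ep u+\eta v+s'+\ep'u'+\eta'v'\le31
\end{array}$$
We take $I_1=\{A_\pm\}$, $I_2=\{A'_\pm\}$, and $I_3$ the other twenty vectors. The datum is preserved by the group $\Sigma$ generated by the exchange of the factors and the even sign changes of $(\ep,\eta,\ep',\eta')$. This group contains $h_\pm$, and $h_\pm^2$ changes all four signs.

\begin{lem}\label{LEM:Y}
Let $(Y,G)$ be admissible, with $G$ in the table. Then $Y/G_0$ is an A-threefold of $\D_r$. The datum $\check\D_r$ has a B-family $Y_a/G_0$, where $Y_a$ is isomorphic to an anticanonical divisor of $X$, and $(Y_a,G)$ is an admissible pair for general $K$-invariant $a$.
\end{lem}

\begin{proof}
Let $W\subset\C^8$ be the cone over $Y$. By the Lefschetz theorem, $\Pic(Y)^{G_0}$ is generated by the hyperplane classes of $(\P^1)^4$ if $r\le2$, and by those of $\P^3\times\P^3$ if $r=4$. The group $\sP$ consists of these line bundles with their $G_0$-linearizations. Hence $\sP=\Pic(Y/G_0)$.

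The torus of $\check\D_r$ is the quotient by $G_0$ of the torus of $(\P^1)^4$ or of $\P^3\times\P^3$. Let $Y_a$ be the closure of the preimage of $U_a$. For $r=2$, the monomials of $1-f_1$ form a basis of the $G_0$-invariant sections. For $r=4$, the first two equations have the form $y_0y_2=a_+y_1^2+a_-y_3^2$, so they define $Q\times Q$ up to rescaling. The $21$ monomials of $F_0(1-f_3)$ are the invariant monomials of bidegree $(2,2)$ divisible neither by $y_0y_2$ nor by $y'_0y'_2$, so they again form a basis. For $r=1$ only the monomials $x_i^{\pm1}$ are missing. They span the tangent space to the $\Aut(X)$-orbit of $F_0$, so the centralizer of $G$ removes them from any invariant section close to $F_0$. Now apply Lemma \ref{LEM:GROUPS} and adjunction.
\end{proof}

\begin{lem}\label{LEM:REG}
The data $\D_r$ and $\check\D_r$ are regular.
\end{lem}

\begin{proof}
For $r=1,2$ condition (R1) is empty. Each edge of the $16$-cell is a door of $\D_r$, and each edge of a triangulated square is a door of $\check\D_r$. Indeed, $\mathcal C_J$ contains the normal cone of a face of dimension at most $2$. This gives (R2).

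A relation in $\D_4$ is constant on the $e_j$ and on the $e'_j$, which gives (R1). The polytope $\nabla_\theta$ is a product of two tetrahedra. The set $\{e_0,e_2,e'_0,e'_1\}$ is a door, as its cone contains $-A_+$ and $-A_-$. So is $\{e_0,e_0',e_1,e'_1\}$, whose cone contains the exponents $(0,1,0,-1;0,1,0,-1)$ and $(0,1,-1,0;0,1,-1,0)$. Their images under $e_0\leftrightarrow e_2$, $e_1\leftrightarrow e_3$ and the exchange of the factors connect all sixteen rooms.

In $\check\D_4$ the first coordinate is negative on $I_1$ and zero on $I_2$. On $I_3$ it is non-negative and not identically zero. The fourth coordinate behaves symmetrically, and (R1) follows. For (R2), take $s=v\geq0$ and $s'=v'\geq0$. Adding $A_+,A'_+$ to each of the following pairs gives a door.
$$\begin{array}{l|l|l}
\text{pair}&\text{tight at }(u,v,u',v')&\text{a $2$-dimensional subcone of }\mathcal C_J\\\hline
P_{++},P_{+-}&(8,1,0,9)&u=u'=0\\
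P_{++},R_{++}&(2,7,2,7)&u=u'=0\\
P_{+-},C_{++-+}&\frac12(5,13,-5,13)&u=u'=0\\
P_{++},B_+&(9,1,7,1)&u\ge0,\ u'=v'=0
\end{array}$$
The set $\{A_+,A_-,A'_+,B'_+\}$ is also a door. It is tight at $\ell=(0,0,0;1,9,1)$, and its cone contains all $(s,u,0;0,0,0)$ with $s\le-|u|$. The $\Sigma$-images of the first four doors connect the rooms that they contain for each fixed pair $A_\eta,A'_{\eta'}$. The images of the last door change $\eta$ or $\eta'$. Every vector occurs in one of these rooms.
\end{proof}

\section{The Dual Threefolds and Fixed Loci}
\label{SEC:DUAL}

\noindent Take the equations of $U_a$ for $\D_r$, write them in the homogeneous coordinates of $\check\D_r$, and clear denominators. They define $W\subset\C^n$, of degrees $L_1,\dots,L_c$. Put $\check Y_r=W^{ss}/\G$.

\begin{prop}\label{PROP:DUAL}
For general $a$, and for general $K$-invariant $a$, the variety $\check Y_r$ is a simply connected Calabi-Yau threefold. Its Hodge numbers are $(68,4)$, $(36,4)$, $(18,2)$ for $r=1,2,4$. These threefolds form a B-family of $\D_r$, and the general $K$-invariant member is an A-threefold of $\check\D_r$.
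\end{prop}

\noindent Once we know that $W^{ss}$ is smooth and that $\G$ acts freely on it, $\check Y_r$ is smooth and projective, and $\Omega_a$ trivializes its canonical bundle by adjunction. We check this and the remaining properties in two cases.

\subsection{The cases $r=1,2$}

\noindent The hypersurface $W$ is irreducible. If a non-empty vanishing set lies in a facet of the hypercube but in no square, exactly one monomial of the equation is non-zero. So the vanishing set of a point of $W^{ss}$ lies in one of the unimodular triangles, and $\G$ acts freely. The proper faces of the $16$-cell are simplices, so $\check Y_r$ is transverse to the boundary orbits. It is smooth in the torus whenever $1$ is a regular value of $f_1$, and this can be arranged by scaling $a$.

Thus $\check Y_r$ is a Batyrev mirror of $Y/G_0$. By \cite{Ba}, $h^{2,1}=4$ and $h^{1,1}=n-4$. By \cite[\S1]{BK}, its fundamental group is the quotient of $\check N_r$ by the span of the $b_i$, which is trivial. The Lefschetz theorem quoted there gives $H^k(U_a,\Z)=H^k(T,\Z)$ for $k\le2$. The $n$ boundary divisors are irreducible, because the edges of the $16$-cell have lattice length one. Hence
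$$0\to N_r\to\Z^n\to H^2(\check Y_r,\Z)\to H^2(U_a,\Z)$$
is exact, and the last group is torsion free. Comparing ranks gives $H^2(\check Y_r,\Z)=\sP$.

It remains to see that $-\mathrm{Id}$, the only possible involution of $K$, acts freely. As observed in \cite{BF}, its fixed points lie in the torus, since it preserves no non-zero cone. They are the sixteen points of order at most two, and a general scaling of $a$ avoids them.

\subsection{The case $r=4$}

\noindent We denote each homogeneous coordinate by the name of its vector. A star in an index means the product over all its allowed values. Put
$$U_\ep=B_\ep^2P_{\ep*}^2C_{\ep***},\qquad V_\eta=R_{\eta*}^2C_{*\eta**},\qquad\Phi=a(A_+^2V_++A_-^2V_-),$$
and define $U'_{\ep'},V'_{\eta'},\Phi'$ symmetrically. Using the torus we reduce to two parameters $a,a'$, with $a=a'$ in the $K$-invariant case. The equations of $W$ are
\begin{gather}
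A_+A_-=U_++U_-,\qquad A'_+A'_-=U'_++U'_-,\label{EQ:W1}\\
B_*B'_*P_{**}R_{**}C_{****}=B'_+B'_-\Phi+B_+B_-\Phi'.\label{EQ:W2}
\end{gather}

\noindent\textbf{Vanishing sets.} Let $J$ be the vanishing set of a point of $W^{ss}$, and let $\ell\in\nabla_\theta$ give equality on $J$. Note that $|v|\le s\le10-|u|$. We have the following restrictions.
\begin{enumerate}
\item[(i)] $J$ does not contain both a $B$ and a $B'$, as $20>18$. It does not contain both $P_{+-}$ and $R_{++}$, as $18+14>31$.
\item[(ii)] If $J$ contains an $R$ or a $C$ with signs $\eta,\eta'$, then $\eta v+\eta'v'\ge13$. Hence $\eta v>0$ and $\eta'v'>0$.
\item[(iii)] If $A_+,A_-\in J$, then $J$ contains no $P$. Indeed $s=v=0$, so $J$ contains no $C$, and $U_\ep=0$ forces $\ep u\ge8$. Thus $U_+,U_-$ are not both zero, and by \eqref{EQ:W1} neither is.
\item[(iv)] The elements $P$ and $C$ of $J$ all have the same $\ep$, or all have the same $\ep'$. Otherwise two of them have opposite pairs $(\ep,\ep')$, and $U_\pm=U'_\pm=0$. By \eqref{EQ:W1} we get $s+s'=|v|+|v'|\le14$. Then each of the two elements forces $\ep u+\ep'u'>0$, which is absurd.
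\end{enumerate}

\noindent\textbf{Case 1: $J$ contains no $P$, $R$ or $C$.} The vectors $A,B,A',B'$ generate a sublattice of index $4$, and any $C$ generates the quotient. In particular $\G$ is connected. Setting $P=R=C=1$, we work in $\P^3\times\P^3$ modulo $\gamma=(\gamma_0^{-1},\gamma_0)$, where
$$\gamma_0(A_+:A_-:B_+:B_-)=(iA_+:-iA_-:B_+:-B_-).$$
Let $\lambda:\mathcal E\to\P^1$ be the rational elliptic surface defined by the pencil $A_+^2+A_-^2=\lambda B_+B_-$ on the quadric $A_+A_-=B_+^2+B_-^2$. Its singular fibres are two of type $I_2$, at $\lambda=0,\infty$, and two of type $I_4$, at $\lambda=\pm4$. Let $\iota_0$ exchange $A_+$ with $A_-$ and $B_+$ with $B_-$. The group $\langle\gamma_0,\iota_0\rangle\simeq\Z_4\times\Z_2$ preserves $\lambda$. Its involutions $\gamma_0^2$, $\iota_0$ and $\iota_0\gamma_0^2$ have fixed points only over $\{0,\infty\}$, $4$ and $-4$ respectively. So this group acts freely on every smooth fibre.

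Consider the fibre product $\mathcal S=\{a\lambda+a'\lambda'=1\}\subset\mathcal E\times\mathcal E$, and let $\mathcal S^\circ$ and $\mathcal E^\circ$ be the parts where $\lambda\ne\infty$. For general $a,a'$, and for general $a=a'$, at least one of the two fibres is smooth over each finite $\lambda$. Hence $\mathcal S^\circ$ is smooth and $\langle\gamma,(\iota_0,\iota_0)\rangle$ acts freely on it. By (i), one of $B_+B_-$ and $B'_+B'_-$ is non-zero. So \eqref{EQ:W1} and \eqref{EQ:W2} identify the locus $\check Y^\circ$ of Case 1 with an open subset of $\mathcal S^\circ/\gamma$. This gives smoothness and freeness. Every singleton is tight, so the complement of $\check Y^\circ$ in $\mathcal S^\circ/\gamma$ has codimension at least two.
\vspace{2mm}

\noindent\textbf{Case 2: $J$ contains some $P_{\ep\ep'}$, but no $R$ or $C$.} By (iii), the equations \eqref{EQ:W1} have independent differentials. If $B_{-\ep}=0$, then (i) and \eqref{EQ:W2} give $\Phi=0$, hence $A_+A_-\neq0$. This contradicts $U_+=U_-=0$. So $B_{-\ep}\ne0$, and likewise $B'_{-\ep'}\ne0$.

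The vectors $\partial/\partial B_\ep$ and $\partial/\partial B'_{\ep'}$ are tangent to \eqref{EQ:W1}. Up to sign, the derivatives of \eqref{EQ:W2} along them are $B_{-\ep}\Phi'$ and $B'_{-\ep'}\Phi$. If $\Phi=\Phi'=0$, we may assume $B'_+B'_-\ne0$ and use $A_+\partial/\partial A_+-A_-\partial/\partial A_-$ instead. This gives $4aB'_+B'_-A_+^2V_+\ne0$. Thus $W$ is smooth at the point.

By (iv) we may assume that all the $P$ in $J$ have the same $\ep'$. Then $U'_{\ep'}=0\ne U'_{-\ep'}$, so $J$ contains no $A'$. Apart from at most one $A_\eta$, the set $J$ lies in $\{P_{\ep\ep'},B_\ep\}$ or in $\{P_{+\ep'},P_{-\ep'},B'_{\ep'}\}$. As $P_{\ep\ep'}=B_\ep+B'_{\ep'}$, it is part of a basis of the lattice spanned by $A_\eta,B_+,B_-,B'_{\ep'}$. This lattice is saturated, because $\gamma_0^2$ fixes no point with three non-zero coordinates. So the stabilizer is trivial.
\vspace{2mm}

\noindent\textbf{Case 3: $J$ contains an $R$ or a $C$.} By (ii) and symmetry, we may assume that every element of $J$ has $\eta=+$ and $\eta'=+$ whenever these signs are defined. Then $V_+=V'_+=0$ and $\Phi\Phi'\ne0$. By \eqref{EQ:W2} and (i), $J$ contains no $B$ or $B'$. The Jacobian of the three equations with respect to $A_+,A'_+,B_+$ is $\pm A_-A'_-B_-\Phi'\neq0$, so $W$ is smooth at the point.

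By (iv) we may also assume that all the $P$ and $C$ in $J$ have $\ep=+$, so that $U_-\ne0$. If $A_+\in J$, then $U_+\ne0$ and $J\subset\{A_+,A'_+,R_{++}\}$. On these three vectors the functionals $e_0,e'_0,e_3$ have determinant $\pm1$. If $A_+\notin J$, then by (i) the set $J$ lies in $\{A'_+,P_{++},C_{++-+},R_{++}\}$, or in the same set with $R_{++}$ replaced by $P_{+-}=2C_{++-+}-R_{++}$. On these four vectors the functionals $(e'_0,e_1,e_0,\omega)$ take the values
$$(-1,0,0,0),\quad(2,-1,2,-2),\quad(0,0,1,-1),\quad(0,1,0,-1).$$
The determinant is $-1$, so the stabilizer is again trivial.
\vspace{2mm}

\noindent\textbf{Irreducibility.} The equations \eqref{EQ:W1} define an irreducible variety of codimension two. Equation \eqref{EQ:W2} does not hold identically on any component of its section by a coordinate hyperplane, as one sees by rescaling $A_+/A_-$ and $A'_+/A'_-$. Hence $W$ is a complete intersection, all of whose components meet $(\C^*)^{24}$. There it is a $\G$-bundle over an open subset of $\mathcal S^\circ/\gamma$, so it is irreducible.
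\vspace{2mm}

\noindent\textbf{The action of $K$.} The involution $h_\pm^2$ changes all signs. By (ii) and (iv), it preserves no vanishing set of Cases 2 and 3. On $\check Y^\circ$ it is induced by $(\iota_0,\iota_0)$, which acts freely on $\mathcal S^\circ/\gamma$. Thus $K$ acts freely on $\check Y_4$.
\vspace{2mm}

\noindent\textbf{Topology.} The threefold $\mathcal S$ is simply connected and has trivial canonical class \cite{Sc}. Its singularities are the four nodes of the fibre $I_2\times I_2$ at infinity, and its smooth locus has Euler number $0$. The automorphism $\gamma$ preserves the $3$-form. It fixes each node, acts torically near it, and acts freely elsewhere. So each singular point of $\mathcal S/\gamma$ is given by a lattice quadrilateral with primitive edges and normalized area $8$, which has three interior lattice points.

Successive star subdivisions give a projective crepant resolution of $\mathcal S/\gamma$. It has Euler number $32$, and $4+4\cdot3=16$ prime divisors over $\lambda=\infty$. It is simply connected, because $\gamma$ has a fixed point \cite{Ar} and the exceptional fibres are simply connected. It is birational to $\check Y_4$, so the two are isomorphic in codimension one and have the same Hodge numbers \cite{Ko}. Hence $\check Y_4$ is simply connected, its Euler number is $32$, and $\check Y_4\setminus\check Y^\circ$ contains exactly $16$ prime divisors. The equations have transverse solutions on each of the $16$ orbits where a single $P$, $R$ or $C$ vanishes. So these $16$ coordinates cut out exactly those prime divisors, with multiplicity one.

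The generic fibres of the two factors of $\mathcal S$ are not isogenous, since they have different places of bad reduction. Each component of a fibre of $\mathcal S^\circ$ is a pull-back from one factor. Hence $\Pic(\mathcal S^\circ)=\Pic(\mathcal E^\circ)^{\oplus2}$. Now $\gamma_0$ exchanges the rulings of the quadric, and it has two orbits on the eight base points. So $\Pic(\mathcal E)^{\gamma_0}$ is generated by the hyperplane class and the two components at infinity. These components are invariant and $H^1(\Z_4,\Z^2)=0$. Therefore $\Pic(\mathcal E^\circ)^{\gamma_0}$ is freely generated by the hyperplane class.

It follows that $\Pic(\check Y^\circ)$ is the group of $\gamma$-linearized line bundles on $\P^3\times\P^3$. This has rank two and is generated by the classes of $A,B,A',B'$. The other $16$ divisors are independent, since $\check Y^\circ$ has only constant units. Thus $\sP\simeq\Z^{18}$ maps isomorphically onto $\Pic(\check Y_4)$. So $h^{1,1}=18$, and the Euler number gives $h^{2,1}=2$. This proves Proposition \ref{PROP:DUAL}.\qed

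\section{Periods and Free Quotients}
\label{SEC:PERIODS}

\noindent In this section $\D$ is any regular datum with an A-threefold $M$ and a B-family $M^\vee_a$ such that $h^{p,q}(M_a^\vee)=h^{3-p,q}(M)$. We write $a_i=e^{-t_i}$, and we also write $t$ for $\sum t_iD_i$. We let $t$ vary in the preimage $\mathcal V\subset\C^n$ of a $K$-invariant tube in $H^2(M,\C)$, lying deep inside a narrow cone around $\theta$.

All points of $W^{ss}$ are stable. So a small generic change of $\theta$ preserves $W^{ss}$ and gives an embedding $\iota:M\to\mathcal P$ into a projective toric orbifold. By hard Lefschetz, $H^2$ generates $H^{ev}(M,\Q)$, so $\iota_*$ is injective on $H^{ev}(M,\Q)$. For $d\in\sP^*=\{d\in\Z^n:\sum d_ib_i=0\}$ consider the rational function
$$\rho_d(\zeta)=\prod_i\frac{\Gamma(\zeta_i-d_i)}{\Gamma(\zeta_i)}\prod_j\frac{\Gamma(1+\zeta_{I_j})}{\Gamma(\zeta_{I_j}-d_{I_j})},$$
which is regular at $\zeta=0$. We use the following case of the Main Theorem of \cite{Wa}, at $z=-1$. It does not require the $L_j$ to be nef.

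\begin{thm}[Wang]\label{THM:WANG}
There are classes $\mathcal I_d\in H^{ev}(M,\Q)$ with $\iota_*\mathcal I_d=\rho_d(D_1,\dots,D_n)$. The class $\mathcal I_d$ is zero unless $\{i:d_i<0\}$ is contained in the vanishing set of a point of $W^{ss}$. One has
$$\mathcal I(t):=e^t\sum_de^{-d\cdot t}\,\mathcal I_d=F(t)\,\mathcal J_M(\tau(t)),$$
where $F$ and $F\tau$ are the components of $\mathcal I$ of degrees $0$ and $2$.
\end{thm}

\noindent In \cite{Wa} the group $\G$ is connected; the general case follows from \eqref{EQ:ETALE}. Stability and the support condition give $d\cdot\re t\ge\mathrm{const}\,|d|\,|\re t|$, with a positive constant, whenever $\mathcal I_d\ne0$. Moreover $\mathcal I_d$ grows at most exponentially in $|d|$, because $\sum_id_i=\sum_jd_{I_j}$. Hence $\mathcal I$ converges on $\mathcal V$, and $F-1$ and $\tau-t$ are periodic and exponentially small.

\begin{prop}\label{PROP:RAT}
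For $t\in\mathcal V$ outside the discriminant there is a flat isomorphism $\mu:H^{ev}(M,\Q)\to H_3(M^\vee_a,\Q)$ with
$$\int_{\mu(E)}\Omega_a=F(t)\,\mathcal Z_E(\tau(t)).$$
It takes $\chi$ to the intersection form, up to sign. For real $t$, the class $\mu(1)$ is that of the positive real locus $S\subset U_a$. The class $\mu(\mathrm{pt})$ is integral. The function $F$ is $K$-invariant and $\tau$ is $K$-equivariant.
\end{prop}

\begin{proof}
\emph{The positive locus.} Let $t$ be real and $x=e^\ell$ with $\ell\in N^*_\R$. The $f_j$ are convex in $\ell$, and at some point they are all less than $1$. Suppose that a non-trivial combination $\sum\lambda_jdf_j$ vanishes at a point of $S$. By (R1) we can take all $\lambda_j>0$. Then $\sum\lambda_jf_j$ has minimum $\sum\lambda_j$, a contradiction. So $S$ is a compact $3$-manifold, oriented by $\Omega_a$, and $\Pi(t)=\int_S\Omega_a$ is real analytic on the whole real part of $\mathcal V$.
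\vspace{1mm}

\emph{Its asymptotics.} Let $\mathcal R=\{w\in\R^n:\sum_{i\in I_j}e^{-w_i}\le1\text{ for all }j\}$ and $V(t)=\int_{N^*_\R}1_{\mathcal R}(t-\ell)\,d\ell$. Then $\Pi=\prod_j\partial_{I_j}V$. By Dirichlet's integral,
\begin{equation}\label{EQ:LAPLACE}
\int_{\mathcal R}e^{-\zeta\cdot w}dw=\frac{\Psi(\zeta)}{\zeta_1\cdots\zeta_n},\qquad\Psi(\zeta)=\frac{\prod_i\Gamma(1+\zeta_i)}{\prod_j\Gamma(1+\zeta_{I_j})}.
\end{equation}
The measure $\nu=e^{-\sum w_i}1_{\mathcal R}\,dw$ has exponential tails. Its Laplace transform is $\Psi/q$, where $q=\prod_j\prod_{k=1}^{|I_j|}(\zeta_{I_j}+k)$. Hence $1_{\mathcal R}=q(\partial)(1_{\R^n_+}*\nu)$, and $V=q(\partial)(\vol\nabla_t*\nu)$. The function $\vol\nabla_t$ has polynomial growth, and it equals $\int_{\mathcal P}e^t$ when $t$ is ample on $\mathcal P$. Therefore
\begin{equation}\label{EQ:ASYMP}
V(t)\approx\int_{\mathcal P}e^t\,\Psi(D).
\end{equation}
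This means that the difference, after convolution with any test function, decays exponentially along the rays of the ample cone of $\mathcal P$.

Write $\rho_d=\rho'_d/\rho''_d$ as a quotient of polynomials with $\rho''_d(0)\ne0$. The Laplace transform of $e^{d\cdot w}\prod_j\partial_{I_j}1_{\mathcal R}$ is $\rho_d$ times \eqref{EQ:LAPLACE}. Integrating along $N^*_\R$ gives the identity of distributions
\begin{equation}\label{EQ:REC}
\rho''_d(\partial)\big(e^{d\cdot t}\,\Pi\big)=\rho'_d(\partial)V\qquad(d\in\sP^*).
\end{equation}

\emph{All the periods.} Choose a smaller tube in $\mathcal V$, over a unimodular cone of ample classes of $\mathcal P$, on which one monomial of an equation of the discriminant dominates. It is the universal cover of a punctured polydisc over which the family is smooth. By regularity of the Gauss-Manin connection and the monodromy theorem, each period has there a convergent expansion $\sum_de^{-d\cdot t}p_d(t)$, with $d\in\sP^*\otimes\Q$ and polynomials $p_d$. For the period $\Pi$, compare the polynomial terms of \eqref{EQ:REC} along generic rays, using \eqref{EQ:ASYMP}. The operator $\rho_d''(\partial)$ is invertible on polynomials, and $\iota^*\Psi(D)=\widehat\Gamma_M$. So for $d\in\sP^*$ we get
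$$p_d=\int_{\mathcal P}e^t\rho_d(D)\Psi(D)=\int_Me^t\,\mathcal I_d\,\widehat\Gamma_M .$$
The translates $\Pi(t+2\pi iL)$, $L\in\Z^n$, are periods over integral cycles. Their terms with $d=0$ are $\int_Me^{t+2\pi iL}\widehat\Gamma_M$, and these span a space of dimension $\dim H^{ev}(M)=b_3(M_a^\vee)$. So these cycles span $H_3(M^\vee_a,\Q)$, and a complex homology class is determined by the term $d=0$ of its period. In particular the monodromy is unipotent, and no $d\notin\sP^*$ occurs. Hence $\Pi=\int_M\mathcal I\,\widehat\Gamma_M$.

This defines $\mu$, with $\mu(e^L)$ the transport of $S$. By analytic continuation the formulas hold on all of $\mathcal V$ outside the discriminant. Since $\Pi$ is real analytic, $\mu(1)=[S]$ at every real point there. The equivariance of $\mathcal I$ follows from $\Pi(kt)=\Pi(t)$.
\vspace{1mm}

\emph{The point class.} Let $J$ be a room. Choose $\ell\in\nabla_{\re t}$ with equality on $J$ and with all other inequalities far from equality. Near the compact manifold $\{\log|x|=\ell,\ m_i=1\text{ for }i\in J\}$ the other monomials are exponentially small. The implicit function theorem deforms this manifold to a union of $3$-tori $\Theta_J\subset U_a$, for all phases of $a$. We orient $\Theta_J$ so that its period tends to $(2\pi i)^3$. Then $[\Theta_J]=\mu(\mathrm{pt})$. For real $t$, it meets $S$ transversally in one point.
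\vspace{1mm}

\emph{The pairing.} Use $\mu$ to identify $H^3(M^\vee_a,\C)$ with $H^{ev}(M,\C)$ in such a way that $\Omega_a=\mathcal I(t)$. The cup product pairing $\langle\ ,\ \rangle$ of $M^\vee_a$ is invariant under monodromy, so multiplication by a divisor is skew for it. Griffiths transversality gives, in the limit, $\langle1,H^{\le4}\rangle=0$. Hence $\langle\phi,\phi'\rangle$ is a constant multiple of $\int\phi^\vee\phi'$. As $\widehat\Gamma_M\widehat\Gamma_M^\vee=(2\pi i)^{\deg/2}\mathrm{td}_M$, the intersection form is a constant multiple of $\chi$. The constant is $\pm1$, because $S\cdot\Theta_J=\pm1$ and $\chi(1,\mathrm{pt})=1$.
\end{proof}

\begin{thm}\label{THM:QUOT}
The quotients $M^\vee_a/K$, for suitable $K$-invariant $a$, form an integral mirror of $M/K$.
\end{thm}

\begin{proof}
\emph{The family.} As $H^2(K,\C^*)=0$, the map $\Pic(M/K)\to\sP^K$ is onto. So we may identify $H^2(M/K,\Z)/\mathrm{tors}$ with a complement $\sF$ of the torsion in $\sP^K$. Let $p$ be its rank. Choose a linear lift $L\mapsto n_L\in\Z^n$ of $\sF$. The $K$-average of $n_L$ has the form $\bar n_L=n_L+\ell_L$, where $\ell_L\in N^*_\Q$ is $K$-invariant modulo $N^*$. Thus
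$$(t,x)\mapsto(t+2\pi i\,\bar n_L,\ e^{2\pi i\ell_L}x)$$
is an action of $\sF$ that commutes with $K$ and preserves $\Omega$ and all the $m_i$.

In the complex span of the $\bar n_L$ choose a tube contained in $\mathcal V$ over which $M^\vee_a$ is smooth and $K$ acts freely. As before, this is done by making one monomial of an equation of the bad locus dominate. Dividing by $\sF$, we obtain a family $\mathcal M\to\mathcal B$ with a free fibrewise action of $K$. The $U_a$ form an open set $\mathcal U\subset\mathcal M$, which lies in a $T$-bundle $\mathcal T\to\mathcal B$. We use $\tau$ as parameter and $\Omega/F$ as $3$-form, shrinking the tube if necessary.

The map $\mu$ is $K$-equivariant, because cycles are determined by their periods. So $b_3(M_a^\vee/K)=\dim H^{ev}(M/K)$. The Euler numbers of the two quotients are opposite, so their Hodge numbers are exchanged. Denote both quotient maps by $\pi$, and define $\bar\mu$ by $\pi^*\bar\mu(E)=\mu(\pi^*E)$. This is an isometry over $\Q$, up to sign, and by \eqref{EQ:ETALE} it gives the required periods.

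Since $\chi$ is unimodular, it suffices to show that $\bar\mu$ takes $\Lambda(M/K)$ to integral classes. The classes $\bar\mu(1)=[S/K]$ and $\bar\mu(\mathrm{pt})=\pi_*[\Theta_J]$ are integral. So are the $\bar\mu(e^L)$, by monodromy. It remains to treat the curve classes $d\in\sF^*=H^1(\mathcal B,\Z)$.
\vspace{1mm}

\emph{Crossing a door.} Over a compact torus $\{\re t=\mathrm{const}\}$, far out in $\mathcal B$, the $\Theta_J$ form a closed manifold $\boldsymbol\Theta_J\subset\mathcal U$ of dimension $p+3$. For $\phi\in H^1(\mathcal T,\Z)$, let $\kappa_J(\phi)$ be the image of $\phi\cap[\boldsymbol\Theta_J]$ in $H_{p+2}(\mathcal M/K,\Z)$. We claim that the two rooms of a door $J$ give the same map.

Say $J\cap I_1=\{i,k\}$. Consider the locus where $m_i+m_k=1$ and where the other monomials indexed by $J$ equal $1$. Fix the absolute values of two complementary characters to be those at a point where $J$ is tight. Restrict $m_i$ to the pair of pants $|m_i|\geq\delta$, $|1-m_i|\ge\delta$, $|m_i|\le1/\delta$, with $\delta$ small and fixed. On this compact set all the remaining monomials are exponentially small, so it deforms into $\mathcal U$. Up to isotopy and an overall sign, its boundary is
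$$\boldsymbol\Theta_{J\setminus i}-\boldsymbol\Theta_{J\setminus k}+\boldsymbol\Theta_\infty,$$
where $m_i$ is large and close to $-m_k$ on $\boldsymbol\Theta_\infty$. The first two signs are those of the residues of $dm_i/m_i(1-m_i)$. It is enough to show that $H_{p+2}(\boldsymbol\Theta_\infty)\to H_{p+2}(\mathcal M)$ is zero.

Choose $\ell_1,\ell_2\in\mathcal C_J$ that are part of a basis of $N^*$, and partially compactify $T$ using the cone spanned by $-\ell_1,-\ell_2$. Write the first equation as $f_1/m_i=1/m_i$. By the definition of $\mathcal C_J$, every term of every equation extends regularly. Under multiplication by $z_1^{-\ell_1}z_2^{-\ell_2}$ with $|z_1|,|z_2|\le1$, the two dominant terms of each equation are unchanged and the other terms do not grow. So the implicit function theorem applies along these closed bidiscs. It shows that $\boldsymbol\Theta_\infty$ lies in a bidisc bundle over a manifold of dimension $p+1$, inside a smooth partial compactification $\overline{\mathcal U}$ of $\mathcal U$. Hence every $(p+2)$-cycle in $\boldsymbol\Theta_\infty$ is a boundary in $\overline{\mathcal U}$.

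Resolve the meromorphic map $\overline{\mathcal U}\dashrightarrow\mathcal M$ by a proper modification $\widehat{\mathcal U}\to\overline{\mathcal U}$ that is an isomorphism over $\mathcal U$. The Gysin pull-back takes a cycle in $\mathcal U$ to itself. So the cycle is a boundary in $\widehat{\mathcal U}$, and therefore in $\mathcal M$. This proves the claim.
\vspace{1mm}

\emph{Curve classes.} The rooms in (R2) now define a single map $\kappa$. It satisfies $\kappa(k^*\phi)=\kappa(\phi)$, since $K$ permutes these rooms and preserves $\Omega$. It kills the class of each $m_i$, since $m_i$ is close to $1$ on $\boldsymbol\Theta_J$ when $i\in J$. Let $\Xi\subset H^1(\mathcal T,\Z)$ be generated by the classes of the $m_i$ and by the differences $k^*\phi-\phi$. We show that $\Xi$ contains $\sF^*$.

The map $(m_1,\dots,m_n)$ identifies $H_1(\mathcal T,\Z)$ with the preimage $\widetilde\sF\subset\Z^n$ of $\sF$. Suppose that $w\in\widetilde\sF\otimes\Q$ is integral on $\Xi$. Then $w\in\Z^n$, and $kw-w\in\widetilde\sF$ for all $k\in K$. The class of $kw-w$ in $\sP$ is torsion and lies in $\sF$, so it is zero. Hence the class of $w$ lies in $\sP^K$, and $w$ is integral on $\sF^*$. By duality, $\sF^*\subset\Xi$.

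Thus $\kappa(d)=0$ for every $d\in H^1(\mathcal B,\Z)$. Consider the Leray spectral sequence of $\mathcal M/K\to\mathcal B$. Up to sign, the Poincar\'e dual of $\kappa(d)$ has leading term
$$d\otimes\pi_*[\Theta_J]\in E_2^{1,3}=H^1\big(\sF,H_3(M^\vee_a/K,\Z)\big).$$
No differential arrives at this position, so the term is zero. In other words, there is an integral cycle $\bar\mu(E)$ with $(e^L-1)E=d(L)\,\mathrm{pt}$ for all $L\in\sF$. By hard Lefschetz, $E=d+q\,\mathrm{pt}$ for some $q\in\Q$. The number $q=\chi(1,E)$ is, up to sign, an intersection number of integral cycles. So $q\in\Z$, and $\bar\mu(d)$ is integral.
\end{proof}

\section{Mirrors for All Admissible Pairs in $(\P^1)^4$}
\label{SEC:MAIN}

\noindent For an admissible pair $(Y,G)$, take $r$ and $K$ from the table in Section \ref{SEC:GROUPS}. If $G\simeq M_{16}$, take $r=4$ and $K=\langle h_-\rangle$.

\begin{thm}\label{THM:MAIN}
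Let $(Y,G)$ be any admissible pair in $(\P^1)^4$. Put $Z=Y/G$ and $\check Z=\check Y_r/K$, for general $K$-invariant parameters.
\begin{enumerate}
\item $\check Z$ is a smooth projective Calabi-Yau threefold with fundamental group $K$, and $h^{p,q}(\check Z)=h^{3-p,q}(Z)$. In particular, $\check Z$ has Hodge numbers $(5,1)$ for every maximal pair.
\item The threefolds $\check Z$ form an integral mirror of $Z$.
\item If $G\not\simeq M_{16}$, the quotients associated to the admissible pairs with group $G$ form an integral mirror of $\check Z$.
\item If $G\simeq M_{16}$, there is a class $\beta\in\frac12H^2(\check Y_4,\Z)$, $K$-invariant modulo integral classes, with the following property. Over a tube in $H^2(\check Z,\C)$ there is a family of quotients associated to admissible pairs with group $G$, whose periods over rational cycles are exactly the functions $\mathcal Z_E(2\pi i\beta+t)$ with $E\in H^{ev}(\check Y_4,\Q)$.
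\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $G\not\simeq M_{16}$. By Lemma \ref{LEM:GROUPS} we may assume that $G$ is in the table. The Hodge numbers of $Y/G_0$ are $(4,68)$, $(4,36)$ or $(2,18)$, so they are mirror to those of $\check Y_r$. By Lemmas \ref{LEM:Y} and \ref{LEM:REG} and Proposition \ref{PROP:DUAL}, Theorem \ref{THM:QUOT} applies to both $\D_r$ and $\check\D_r$. The first application gives (1) and (2), and the second gives (3).

Now let $G=\langle g,h_*\rangle$, and let $Z'$ be a quotient associated to $\Z_4\rtimes\Z_4$. Both $Z$ and $Z'$ have Hodge numbers $(1,5)$. The bundle $\mathcal O(1,1,1,1)$ descends to $Z$ because $H^2(M_{16},\C^*)=0$. It descends to $Z'$ because it has an invariant divisor \cite{BFNP}. By \eqref{EQ:ETALE} and deformation invariance, pull-back to the covers of degree $16$ identifies $\Lambda(Z)$ with $\Lambda(Z')$, compatibly with $\chi$ and with the functions $\mathcal Z_E$. So (1) and (2) for $Z$ follow from the same statements for $Z'$.

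For (4), recall that a free action preserves the holomorphic $3$-form. So the equation of $Y$ is invariant under the natural action of $G$ on $H^0(X,-K_X)$. The section $F_0$ is also invariant, since it is so under $g$, $h_-$ and $y_3\mapsto-y_3$. The element $h_*$ permutes the $24$ monomials of $\check\D_4$ up to sign, in orbits of length four, and $h_*^4$ fixes them. Hence the general admissible $Y$ is isomorphic to $Y_a$, where $a$ is a $K$-invariant vector multiplied by a fixed vector of signs $e^{-2\pi i\beta}$. The class of $\beta$ is $K$-invariant modulo integral classes, because $h_*$ and $h_-$ differ by an element of the torus. It follows that $\tau$ preserves $2\pi i\beta+H^2(\check Y_4,\C)^K$. Over rational cycles, $Y_a/G$ has the same periods as $Y_a/\langle g\rangle$. These are given by Proposition \ref{PROP:RAT} for $\check\D_4$.
\end{proof}

\noindent We do not know whether the family with group $M_{16}$ is an integral mirror, without $B$-field, of some other Calabi-Yau threefold.

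\end{document}
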